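# Capacity of Sum-networks for All Message Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a sum-network every terminal must compute the sum of the source messages, which lie in a finite abelian group $G$. Tripathy and Ramamoorthy showed by example that the capacity can change with $G$. We determine which dependences on $G$ are possible, with no restriction to linear codes. To $G$ we attach a probability distribution $\pi_G$ on the prime powers. The reciprocal capacity of every sum-network is a maximum of nonnegative linear functions of $\pi_G$, subject to explicit bounds that involve the number of sources. Conversely, every such function is realized within a factor $1+\varepsilon$, over all alphabets at once, with polynomially more sources. A dense family is realized exactly. This gives the exact worst-case ratio between any two alphabets, and shows that a cyclic group can outperform every finite field by an unbounded factor. Using the polynomial Freiman–Ruzsa theorem, we also show that two sources and two terminals suffice to separate any two inequivalent alphabets.

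## I. Introduction

Computing a sum is the basic case of function computation over a network [3], [4], [5]. When terminals demand messages, the coding capacity is the same for every alphabet [6]. When they demand a sum, the alphabet also determines the function to be computed, and this invariance fails.

The first results on this dependence concerned linear codes. Rai and Dey [4] built sum-networks that are linearly solvable exactly for a prescribed finite or cofinite set of characteristics; see also [7]. Tripathy and Ramamoorthy [1] proved that the unrestricted capacity depends on the characteristic too. Their networks have capacity $1$ in characteristic two and $6/(v+5)$ otherwise, where $v$ is the order of a Steiner triple system. Further families, with widely different capacities over different fields, appear in [2].

These examples leave the general question open. Sum-networks are defined over any finite abelian group [4]. What relations hold among the capacities of one network over different groups?

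Two known facts suggest that the answer could be simple. For linear codes in ordinary networks, rings and modules never give a higher capacity than the best field [8]. Also, with two sources or two terminals, rate one is achievable over every field as soon as each source is connected to each terminal [3]. We answer the general question, and show that neither fact is a guide to the capacity of sum-networks.

### A. Main contribution

For a prime power $q=p^j$, let $\pi_G(q)=\log|p^{j-1}G/p^jG|\,/\log|G|$.

- **Classification.** The reciprocal capacity of every sum-network has the form $\max_{a\in\mathcal A}\sum_q a(q)\pi_G(q)$, where the weights $a$ satisfy explicit conditions (Theorem 1). These conditions are also sufficient, up to a factor $1+\varepsilon$ and a polynomial increase in the number of sources (Theorem 5). Every finite set of positive, rational, eventually constant weights is realized exactly (Theorem 4).
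- **Comparison of alphabets.** The supremum of the ratio of the capacities over $G$ and $G'$ is exactly $\max_q\pi_{G'}(q)/\pi_G(q)$. The group $\mathbb Z_{2^r}$ can outperform all finite fields simultaneously by a factor approaching $r$, and by no more (Corollary 2).
- **Two sources and two terminals.** Whenever $\pi_G\ne\pi_{G'}$, some network with two sources and two terminals has larger capacity over $G$ than over $G'$ (Theorem 6).

Several ideas come from earlier work. Our layout of bottlenecks and direct edges is from [1], as is the observation that a terminal learns the sources it counts more than once. The duality argument in Lemma 3 is standard for ordered commutative monoids [9]. Integer sums were computed through a large modulus in [5]. Lemma 5 adapts the acyclic bound of index coding [10]. Section VII splits two sources into many saturated links, as in [11], and uses decoding checks in the style of [4]. It also relies on the theorem of Gowers, Green, Manners and Tao [12].

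Section II sets up the problem, and Section III proves the necessary conditions. Section IV gives the construction, whose capacity is bounded in Section V and attained in Section VI. Section VII treats two sources and two terminals.

## II. Problem formulation

A *sum-network* is a finite directed acyclic graph with $s$ source nodes and a nonempty set of terminal nodes, in which every source has a path to every terminal. We allow parallel edges, since subdividing them changes nothing. An *alphabet* is a nontrivial finite abelian group $G$. A finite field is identified with its additive group.

In an $(m,n)$ code, each source holds an element of $G^m$. Each edge carries an element of $G^n$, which is an arbitrary function of the *inputs* of its tail, meaning the source message or the incoming symbols. Every terminal must recover the sum $Z$ of the messages, for all their values. The capacity $C(G)$ is the supremum of $m/n$ over all codes. We call the function $\gamma(G)=1/C(G)$ the *profile* of the network.

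Logarithms are to base two. The letter $p$ denotes a prime, and $q$ denotes a prime power greater than one. For $q=p^j$ put
$$L_q(G)=\log|p^{j-1}G/p^jG|,\qquad \pi_G(q)=\frac{L_q(G)}{\log|G|}.$$
Decompose $G$ into cyclic groups of prime power order. Then $L_q(G)$ is $\log p$ times the number of summands whose order is divisible by $q$. Hence $L_q$ is additive on direct products, $L_{p^j}$ is nonincreasing in $j$, and these numbers determine $G$. For every integer $e\ge1$,
$$\log|eG|=\sum_{q\nmid e}L_q(G).\tag{1}$$
The case $e=1$ shows that $\pi_G$ is a probability distribution. For a field it is the point mass at the characteristic. For $\mathbb Z_{p^r}$ it is uniform on $\{p,p^2,\dots,p^r\}$.

A *weight* is a function $a$ from the prime powers to $[0,\infty)$. We write
$$f_a(G)=\sum_q a(q)L_q(G),\qquad \langle a,\pi_G\rangle=\frac{f_a(G)}{\log|G|}.$$
A weight is *tame* if its values are positive rationals and all but finitely many of them are equal.

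**Definition.** A function $\gamma$ on alphabets is *$s$-admissible* if it satisfies the following two conditions.

- **(A1)** For some positive integer $\eta$, we have $1/\eta\le\gamma(G)\le s/\eta$ for all $G$.
- **(A2)** There is a set $\mathcal A$ of weights with $\gamma(G)=\max_{a\in\mathcal A}\langle a,\pi_G\rangle$ for all $G$. Each $a\in\mathcal A$ has a constant $\alpha\ge0$ such that
$$|f_a(\mathbb Z_M)-\alpha\log M|\le\alpha\log s\quad\text{for all integers }M\ge1.\tag{2}$$

## III. Constraints on the capacity of an arbitrary sum-network

Fix a network with $s$ sources. Let $\kappa(G)=\gamma(G)\log|G|$ be the number of bits that each edge needs per computed sum, and put $\kappa(\{0\})=0$.

We write $G'\preceq G$ if there are maps $\iota:G'\to G$ and $\psi:G\to G'$, not necessarily homomorphisms, such that
$$\psi\big(\iota(x_1)+\dots+\iota(x_s)\big)=x_1+\dots+x_s\quad\text{for all }x_1,\dots,x_s\in G'.$$
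This relation is reflexive, transitive and compatible with direct products. The next three lemmas are proved in Appendices A–C.

**Lemma 1.** We have $\kappa(G^r)=r\kappa(G)$ and $\kappa(G\times G')\le\kappa(G)+\kappa(G')$. If $G'\preceq G$, then $\kappa(G')\le\kappa(G)$.

**Lemma 2.** Every subgroup $G'$ of $G$ satisfies $G'\preceq G$. If $M>s$ and $(sN)^i\le(M/s)^j$, then $\mathbb Z_N^i\preceq\mathbb Z_M^j$.

**Lemma 3.** For every $G_0$ there is a real function $f$ on finite abelian groups that is additive on direct products, is monotone for $\preceq$, and satisfies $f\le\kappa$ and $f(G_0)=\kappa(G_0)$.

**Theorem 1.** The profile of every sum-network with $s$ sources is $s$-admissible.

*Proof.* Let $\eta$ be the smallest min-cut between a source and a terminal. Fixing all sources but one gives $C(G)\le\eta$. Multicasting the sources one after another at rate $\eta$ [13] gives $C(G)\ge\eta/s$. This proves (A1).

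Take $f$ from Lemma 3 and define
$$a(p^j)=\frac{f(\mathbb Z_{p^j})-f(\mathbb Z_{p^{j-1}})}{\log p}.$$
These numbers are nonnegative by Lemma 2, and $f=f_a$ by additivity. As $G_0$ varies, we obtain a set $\mathcal A$ with $\kappa=\max_{a\in\mathcal A}f_a$.

It remains to prove (2). Let $N\ge2$ and $M>s$. Apply Lemma 2 with $j/i$ decreasing to $\log(sN)/\log(M/s)$. This gives
$$\frac{f(\mathbb Z_N)}{\log(sN)}\le\frac{f(\mathbb Z_M)}{\log(M/s)}.$$
Let $\alpha$ be the supremum of the left side over $N$. Then
$$\alpha\log(M/s)\le f(\mathbb Z_M)\le\alpha\log(sM)$$
for every $M\ge1$, the lower bound being trivial when $M\le s$. ∎

Inequality (2) also holds for composite $M$, so it ties different characteristics together.

**Corollary 1.** The limit $C_\infty=\lim_{M\to\infty}C(\mathbb Z_M)$ exists, and
$$\sum_p\max\Big\{0,\,1-\frac{C_\infty}{C(\mathbb F_p)}\Big\}\log p\le\log s.$$
In particular, the primes with $C(\mathbb F_p)\ge2C_\infty$ have product at most $s^2$.

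*Proof.* Let $\alpha^*$ be the supremum of the constants $\alpha$. By (2), $|\kappa(\mathbb Z_M)-\alpha^*\log M|\le\alpha^*\log s$. Thus $C_\infty=1/\alpha^*$, which is positive and finite by (A1). For squarefree $M$, Lemma 1 gives
$$\alpha^*\log(M/s)\le\kappa(\mathbb Z_M)\le\sum_{p\mid M}\frac{\log p}{C(\mathbb F_p)}.$$
Divide by $\alpha^*$, rearrange, and take the supremum over $M$. ∎

## IV. Construction using projective planes

We start from a small broadcast problem. A *chain* with parameters $(e,p,k)$, where $e,k\ge1$, has variables $x_1,\dots,x_k\in G$ and $k$ receivers. Receiver $j$ knows $x_1,\dots,x_{j-1}$ and demands
$$y_j=e\,(x_j+px_{j+1}+\dots+p^{k-j}x_k).$$
The *cost* of the chain is defined as
$$\log|eG|+(k-1)\log\frac{|eG|}{|peG|}=\log|eG|+(k-1)L_q(G).\tag{3}$$
Here $q$ is the unique prime power that divides $pe$ but not $e$, and the equality follows from (1). The prime plays no role when $k=1$.

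A *pattern* is a finite list of chains on disjoint sets of variables. Its cost $\beta(G)$ is the sum of their costs. We number the variables and receivers $1,\dots,h$, chain after chain. Receiver $j$ then knows the variables indexed by a set $K_j\subseteq\{1,\dots,j-1\}$, and demands $y_j=\sum_i g_{ji}x_i$ for certain integers $g_{ji}\ge0$. Put
$$g_i=\max_j g_{ji},\qquad w=1+\sum_i g_i.$$

Choose a finite projective plane with at least $w$ points on each line. It has $v$ points and $v$ lines, and we may take $v\le7w^2$. Its incidence graph is regular and bipartite, so there is a bijection $\ell\mapsto z(\ell)$ from lines to points with $z(\ell)\in\ell$. On each line $\ell$, choose disjoint sets $P_i(\ell)\subseteq\ell\setminus\{z(\ell)\}$ with $|P_i(\ell)|=g_i$.

The *component* built from the pattern has the following parts.

1. *Sources.* There is a source $U_z$ for each point $z$, and there are $h$ sources $X_\ell=(X_{\ell,1},\dots,X_{\ell,h})$ for each line $\ell$.
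2. *Bottleneck edges.* There is one for each point $z$. Its tail receives an edge from $U_z$, and from each $X_{\ell,i}$ with $z\in\{z(\ell)\}\cup P_i(\ell)$. We call this set of sources $V_z$, and its sum $S_z$.
3. *Terminals.* Terminal $t_z$ receives an edge from the head of bottleneck $z$. For $1\le j\le h$, terminal $t_{\ell,j}$ receives such edges from bottleneck $z(\ell)$ and, for every $i$, from $g_{ji}$ of the bottlenecks in $P_i(\ell)$.
4. *Direct edges.* Each terminal receives an edge from every source that feeds none of its bottlenecks. In addition, $t_{\ell,j}$ receives an edge from $X_{\ell,i}$ for each $i\in K_j$.

Given finitely many patterns, with costs $\beta_1,\dots,\beta_r$, we build their components on one common set of sources. Its size is the largest of the numbers $(h+1)v$. Each component uses as many of these sources as it needs, and rule 4 connects the rest to its terminals. Finally, we replace every edge by $c$ parallel edges. Call the resulting sum-network $\mathcal N$.

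Let $P$ be the set of bottlenecks of $t_{\ell,j}$, and let $X_{\rm out}$ be the tuple of sources that feed none of them. The source $X_{\ell,i}$ feeds $1+g_{ji}$ members of $P$. Every other source feeds at most one, because distinct lines meet in one point. Therefore
$$\sum_{z\in P}S_z+\sum X_{\rm out}=Z+y_j(X_\ell).\tag{4}$$

**Example 1.** Take $c=1$ and one pattern, made of the chains $(1,2,2)$ and $(4,2,1)$. The demands are $x_1+2x_2$, $x_2$ and $4x_3$, and the second receiver knows $x_1$. Here $w=8$, so we can use the plane of order seven. The network has $57$ bottlenecks, $228$ sources and $228$ terminals. By (1) and (3),
$$\beta(G)=2\log|G|-L_4(G).$$

## V. Upper bound on the capacity of the constructed network

We prove the bound in a form that tolerates small errors, as Section VII will require. A *$(u,\delta)$-solution* over a finite abelian group $Q$ consists of a random source vector $X\in Q^s$ and a random variable on each edge, subject to three conditions.

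- The sources satisfy $H(X)\ge s\log|Q|-\delta$.
- Each edge variable has entropy at most $u$, and conditional entropy at most $\delta$ given the inputs of its tail.
- The sum $Z$ has conditional entropy at most $\delta$ given the inputs of any terminal.

With uniform sources, an $(m,n)$ code over $G$ gives an $(n\log|G|,0)$-solution over $G^m$.

In this section, implied constants depend only on the network. We write $U\leftarrow V$ if $H(U\mid V)=O(\delta)$, and we use two rules.

- **(R1)** For a homomorphism $\phi$ on $Q^s$, we have $H(X)\le H(\phi(X))+\log|\ker\phi|$. So $H(\phi(X))$ is within $\delta$ of its value for uniform $X$. Entropies and mutual informations of linear functions of $X$ can therefore be computed as if $X$ were uniform, with error $O(\delta)$.
- **(R2)** If $U\leftarrow U'$, then $I(U;V\mid W)\le I(U';V\mid W)+O(\delta)$. If $T\leftarrow(U,V)$ and $I(V;T,U)=O(\delta)$, then $T\leftarrow U$.

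Fix a $(u,\delta)$-solution of $\mathcal N$ and one component, with cost $\beta$. Let $M_z$ be the tuple of variables on the $c$ copies of bottleneck $z$, and let $W_\ell=(M_z)_{z\in\ell}$. The next two lemmas are proved in Appendices D and E.

**Lemma 4.** For all $z$, $\ell$ and $j$, we have $S_z\leftarrow M_z$ and $y_j(X_\ell)\leftarrow\big(W_\ell,(X_{\ell,i})_{i\in K_j}\big)$.

**Lemma 5.** For every line $\ell$, we have $I(W_\ell;X_\ell)\ge\beta(Q)-O(\delta)$.

**Theorem 2.** Every $(u,\delta)$-solution of $\mathcal N$ over $Q$ satisfies
$$cu\ge\log|Q|+\max_b\beta_b(Q)-O(\delta).$$

*Proof.* Work in one component and fix a line $\ell$. Once the sources $X_\ell$ are removed, the sets $V_z$ with $z\in\ell$ are disjoint. Also $M_z\leftarrow V_z$. By (R1) and (R2),
$$H(W_\ell\mid X_\ell)\ge\sum_{z\in\ell}H(M_z\mid X_\ell)-O(\delta).$$
Together with $H(W_\ell)\le\sum_{z\in\ell}H(M_z)$ and Lemma 5, this gives
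$$\sum_{z\in\ell}I(M_z;X_\ell)\ge\beta(Q)-O(\delta).\tag{5}$$

Now fix a point $z$. For uniform sources, $S_z$ and the tuples $X_\ell$ with $\ell\ni z$ are jointly independent, because $S_z$ contains the term $U_z$. By (R1) and Lemma 4,
$$\begin{aligned}cu\ge H(M_z)&\ge I(M_z;S_z)+\sum_{\ell\ni z}I(M_z;X_\ell)-O(\delta)\\&\ge\log|Q|+\sum_{\ell\ni z}I(M_z;X_\ell)-O(\delta).\end{aligned}$$
Sum this over the $v$ points, apply (5) to each of the $v$ lines, and divide by $v$. ∎

## VI. Network code for the constructed network

The code adds integer representatives and keeps some of the carries. In general it is not linear over $G$.

**Lemma 6.** For every pattern and every $G$, there is a function of $(x_1,\dots,x_h)$ with at most $2^{\beta(G)}$ values that lets every receiver recover its demand from the variables it knows.

*Proof.* It suffices to treat one chain. Replacing $x_i$ by $ex_i$ and $G$ by $eG$, we may assume $e=1$. The cost is additive over cyclic summands, so we may also assume $G=\mathbb Z_N$. Let $\tilde x_i\in\{0,\dots,N-1\}$ represent $x_i$, and put
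$$T=\tilde x_1+p\tilde x_2+\dots+p^{k-1}\tilde x_k.$$
If $p\nmid N$, send $T$ modulo $N$. If $p\mid N$, send $T$ modulo $Np^{k-1}$. In both cases the logarithm of the modulus equals (3).

Receiver $j$ subtracts the terms it knows. It is left with the residue of $p^{j-1}(\tilde x_j+\dots+p^{k-j}\tilde x_k)$. In both cases this determines the bracket modulo $N$, which is $y_j$. ∎

**Theorem 3.** For every alphabet $G$, the capacity of $\mathcal N$ is
$$C(G)=\frac{c\log|G|}{\log|G|+\max_b\beta_b(G)}.$$

*Proof.* The upper bound is Theorem 2 with $Q=G^m$ and $\delta=0$.

For the code, first let $c=1$. Bottleneck $z(\ell)$ sees all of $X_\ell$. It sends $S_{z(\ell)}$ together with the function of $X_\ell$ given by Lemma 6. All other edges forward their input. Terminal $t_z$ adds its direct inputs to $S_z$. Terminal $t_{\ell,j}$ decodes $y_j(X_\ell)$ and then obtains $Z$ from (4).

This uses at most $\log|G|+\max_b\beta_b(G)$ bits per edge for each sum. For general $c$, run $c$ copies of the code in parallel. Packing the edge symbols into $G^n$, as in Appendix A, approaches the stated rate. ∎

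**Example 2.** The network of Example 1 has $C(G)=1/(3-\pi_G(4))$. Its capacity is $1/3$ over **every finite field** and $2/5$ over $\mathbb Z_4$. Over $\mathbb Z_4$, a bottleneck sends two bits for $S_z$ and three bits for $\tilde x_1+2\tilde x_2$ modulo $8$.

### A. Sum-networks with a prescribed profile

**Theorem 4.** For every finite nonempty set $\mathcal A$ of tame weights, there is a sum-network such that
$$\frac1{C(G)}=\max_{a\in\mathcal A}\langle a,\pi_G\rangle\quad\text{for every alphabet }G.$$

*Proof.* Choose $d$ so that each $a\in\mathcal A$ is constant on the prime powers not dividing $d$. Let $\Omega$ be the number of prime powers dividing $d$. Choose $c$ so that all the values $ca(q)$ are integers greater than $\Omega$. By Theorem 3, it suffices to find, for each $a$, a pattern with $\log|G|+\beta(G)=cf_a(G)$.

Use one chain $(q/p,p,k_q)$ for each $q=p^j$ dividing $d$, together with $r$ chains $(d,2,1)$. By (1) and (3), the coefficient of $L_q(G)$ in $\log|G|+\beta(G)$ is
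$$\begin{cases}1+\Omega+r&\text{if }q\nmid d,\\ \omega_q+k_q&\text{if }q\mid d.\end{cases}$$
Here $\omega_q\le\Omega$ counts the chains of the first kind whose first parameter is not divisible by $q$. We can therefore choose $r\ge0$ and $k_q\ge1$ to make every coefficient equal to $ca(q)$. ∎

The next theorem is the converse of Theorem 1.

**Theorem 5.** Let $s\ge2$ and $0<\varepsilon<1/4$, and let $\gamma$ be $s$-admissible. There is a sum-network with $s^{O(1/\varepsilon^2)}$ sources whose profile is within a factor $1+\varepsilon$ of $\gamma$ on every alphabet. The implied constant is absolute.

*Proof.* It suffices to obtain a factor $1+O(\varepsilon)$. Take $\eta$ and $\mathcal A$ from the definition of admissibility, and put
$$t=3\varepsilon^{-2}\log s,\qquad c=\eta\lceil t/\varepsilon\rceil.$$
We build a pattern for each $a\in\mathcal A$. Write $f=f_a$. If $\alpha=0$, then $f=0$ and we discard $a$. Otherwise (A1) and (2) give $0<\alpha\le s/\eta$.

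*Step 1: truncating the weight.* Let
$$\Delta_p=\sup_{j\ge0}|f(\mathbb Z_{p^j})-\alpha\log p^j|.$$
Choose one exponent for each of finitely many primes, group the primes by the sign of the deviation, and apply (2) to the two resulting products. This shows that $\sum_p\Delta_p\le2\alpha\log s$. Put
$$J_p=\Big\lfloor\frac{\Delta_p}{\varepsilon\alpha\log p}\Big\rfloor,\qquad d=\prod_p p^{J_p}.$$
Then $\log d\le2\varepsilon^{-1}\log s$, so
$$\log d\le\varepsilon t,\qquad f(\mathbb Z_d)\le\alpha\log(sd)\le\varepsilon\alpha t.\tag{6}$$
Define
$$f'(G)=\sum_{q\mid d}a(q)L_q(G)+\alpha\log|dG|.$$
On $\mathbb Z_{p^j}$ with $j\le J_p$, the functions $f$ and $f'$ agree. If $j>J_p$, both differ from $\alpha\log p^j$ by at most $\Delta_p<\varepsilon\alpha\log p^j$. By additivity, $f'=(1+O(\varepsilon))f$ on all groups.

*Step 2: the pattern.* For $q=p^j$ dividing $d$, let $h_q=\lceil t/\log p\rceil$. Let $e_q$ be obtained from $d$ by lowering the exponent of $p$ to $j-1$. By (1) and (6),
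$$\log|e_qG|\le\log|dG|+J_pL_q(G)\le\log|dG|+\varepsilon h_qL_q(G).$$
Hence the cost of the chain $(e_q,p,h_q+1)$ lies between $h_qL_q(G)$ and $(1+\varepsilon)h_qL_q(G)+\log|dG|$.

For each $q\mid d$, take $n_q=\lfloor ca(q)/h_q\rfloor$ copies of this chain. Also take $\lfloor c\alpha\rfloor$ copies of $(d,2,1)$. By (6),
$$\sum_q n_q\le cf(\mathbb Z_d)/t\le\varepsilon c\alpha.$$
Since $h_q\le t+1$, the cost of this pattern satisfies
$$cf'(G)-(t+1)\log|G|\le\beta(G)\le(1+\varepsilon)cf'(G).$$
Using $t/c\le\varepsilon/\eta\le\varepsilon\gamma(G)$, we obtain
$$\frac{\log|G|+\beta(G)}{c\log|G|}=\langle a,\pi_G\rangle+O(\varepsilon)\gamma(G).\tag{7}$$

*Step 3: the size.* The pattern has at most $c\alpha(1+\varepsilon(t+2))$ variables, where $c\alpha\le s\lceil t/\varepsilon\rceil$. Its coefficients are at most $d^22^t$. Both bounds are $s^{O(1/\varepsilon^2)}$, uniformly in $a$. Thus only finitely many distinct patterns arise, and each component needs $s^{O(1/\varepsilon^2)}$ sources. The components share their sources, so Theorem 3 and (7) finish the proof. ∎

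### B. Comparison of alphabets

**Corollary 2.** In the following statements, outer suprema and closures are taken over all sum-networks.

1. For any two alphabets,
$$\sup\frac{C(G)}{C(G')}=\max_{q:\,\pi_{G'}(q)>0}\frac{\pi_{G'}(q)}{\pi_G(q)}\in[1,\infty].$$
2. The inequality $C(G)\le C(G')$ holds in every network if and only if $\pi_G=\pi_{G'}$. This happens exactly when $G^i\cong(G')^j$ for some $i,j\ge1$.
3. With $\mathbb F$ ranging over all finite fields,
$$\sup\frac{C(G)}{\sup_{\mathbb F}C(\mathbb F)}=\frac1{\max_p\pi_G(p)}.$$
4. For alphabets $G_1,\dots,G_r$, the closure of the set of vectors $(1/C(G_i))_i$ consists of those $\gamma\in[0,\infty)^r$ with the following property. Whenever $\lambda_j\ge0$ and $\pi_{G_i}\le\sum_j\lambda_j\pi_{G_j}$ entrywise, we have $\gamma_i\le\sum_j\lambda_j\gamma_j$.

*Proof.* The upper bound in part 1 and the necessity in part 4 follow from Theorem 1, because weights are nonnegative. For the lower bound in part 1, apply Theorem 4 to the weight $\mathbf 1_{\{q\}}+\varepsilon$, and let the rational number $\varepsilon$ tend to zero.

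The first claim of part 2 follows because both distributions have total mass one. They are equal exactly when the integer vectors $(L_q/\log p)_q$ of the two groups are proportional. This gives the second claim.

In part 3, the upper bound is part 1 with $G'=\mathbb F_p$. For the lower bound, use the weights $\mathbf 1_{\{p\}}+\varepsilon$ for the primes $p$ dividing $|G|$, together with $\mathbf 1_{\{q\,:\,q\nmid|G|\}}+\varepsilon$. The resulting profile equals $1+\varepsilon$ on every field and $\max_p\pi_G(p)+\varepsilon$ on $G$.

For the sufficiency in part 4, fix $i$. Maximize $\langle a,\pi_{G_i}\rangle$ subject to $a\ge0$ and $\langle a,\pi_{G_j}\rangle\le\gamma_j$ for all $j$. This is a finite linear program, and the hypothesis says that its dual has value $\gamma_i$. Choose an optimal weight for each $i$, approximate these by tame weights, and apply Theorem 4. ∎

## VII. Sum-networks with two sources and two terminals

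With one source, (A1) shows that the capacity is the min-cut bound for every alphabet. The same holds with one terminal. Over $\mathbb F_p$, one reverses a linear multicast code [4]. Lifting its coefficients to $\mathbb Z_{p^j}$ leaves each source's transfer matrix invertible, so the source can precode by the inverse. Lemma 1 then covers all groups.

We now show that the next smallest case already distinguishes all inequivalent alphabets.

For random variables $U,V$ in a finite abelian group, let
$$d[U;V]=H(U'-V')-\tfrac12H(U)-\tfrac12H(V),$$
where $U',V'$ are independent copies. This quantity is symmetric, nonnegative and satisfies the triangle inequality. We use the following result.

**Polynomial Freiman–Ruzsa theorem** ([12, Theorem 1.3]). If the group has exponent dividing $r\ge2$, then it has a subgroup $K$ with $d[U;U_K]=O(r^3d[U;V])$. Here $U_K$ is uniform on $K$, and the implied constant is absolute.

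Let $X,Y$ be independent and uniform on a finite abelian group $\Gamma$. We say that a function $A$ of $X$ is *$\delta$-matched* with a function $B$ of $Y$ if
$$H(X+Y\mid A,B)\le\tfrac12H(X\mid A)+\tfrac12H(Y\mid B)+\delta.$$
From now on, implied constants may also depend on the exponent of $\Gamma$. We write $U\leftrightarrow V$ if $U\leftarrow V$ and $V\leftarrow U$. The next lemma is proved in Appendix F.

**Lemma 7.** Suppose that some function of $X$ is $\delta$-matched with $B$. Then there is a subgroup $K\le\Gamma$ such that every $A$ that is $\delta$-matched with $B$ satisfies $A\leftrightarrow X+K$.

**Theorem 6.** Let $\mathcal A$ be a finite nonempty set of tame weights. There are an integer $k$ and a sum-network with two sources and two terminals such that, for every alphabet $G$, we have $C(G)\le k$ and
$$C(G)=k\iff\max_{a\in\mathcal A}\langle a,\pi_G\rangle\le1.$$

*Proof.* Let $\mathcal N$ be the network of Theorem 4, with source set $\mathcal S$ and terminal set $\mathcal T$. Let $I$ be the disjoint union $\{0\}\cup\mathcal S\cup\mathcal T$, and put $k=|I|$.

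The new network has sources $X$ and $Y$. It contains a copy of $\mathcal N$ and the *links* in the table below. A link is a unit edge whose tail receives the listed inputs, and whose head has an edge to each node that uses the link.

| Link | Inputs |
|---|---|
| $A_i$ for $i\in I$ | $X$ |
| $B_i$ for $i\in I$, and $B'$ | $Y$ |
| $E$ | all $A_i$ |
| $O_\sigma$ for $\sigma\in\mathcal S$ | $E$ and all $A_i$ with $i\ne\sigma$ |
| $O_\tau$ for $\tau\in\mathcal T$ | $E$, $T_\tau$ and all $A_i$ with $i\notin\mathcal S\cup\{\tau\}$ |
| $F_i$ for $i\in I$ | $A_i$ and $B_i$ |
| $R_i$ for $i\ne0$ | $O_i$ and $B_i$ |
| $R_0$ | $E$ and $B'$ |

In the copy of $\mathcal N$, node $\sigma\in\mathcal S$ is fed by $A_\sigma$. Node $\tau\in\mathcal T$ is the tail of $O_\tau$, and $T_\tau$ denotes the symbols that it receives within $\mathcal N$. The first new terminal receives the $k$ links $F_i$, and the second receives the $k$ links $R_i$. Hence $C(G)\le k$.

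*Sufficiency.* If the maximum is at most one, then $\mathcal N$ has $(m,n)$ codes with $m\le n$ and $m/n\to1$. Split $X$ and $Y$ into $k$ blocks $x_i,y_i\in G^m$. Send
$$A_i=x_i,\qquad B_i=y_i,\qquad E=\sum_ix_i,\qquad B'=\sum_iy_i.$$
Each $\tau$ learns $\sum_{\sigma\in\mathcal S}x_\sigma$ from $\mathcal N$, so every link $O_i$ can carry $x_i$. The links $F_i$ and $R_i$ add their two inputs. Both terminals recover $X+Y$, at rate $km/n\to k$.

*Necessity.* Suppose $C(G)=k$, and consider an $(m,n)$ code. Put
$$\Gamma=G^m,\qquad u=n\log|G|,\qquad\delta=ku-\log|\Gamma|\ge0.$$
We can choose the code so that $\delta/u$ is arbitrarily small. Let $X,Y$ be independent and uniform on $\Gamma$.

*Step 1: the links $A_i$, $O_i$ and $E$ are nearly linear.* Let $(A,B)$ be one of the pairs $(A_i,B_i)$, $(O_i,B_i)$ or $(E,B')$. Then $A$ is a function of $X$, and $B$ is a function of $Y$. The pair determines one of the $k$ inputs of a terminal, so $H(X+Y\mid A,B)\le(k-1)u$. Both $H(X\mid A)$ and $H(Y\mid B)$ are at least $(k-1)u-\delta$. The pair is therefore $\delta$-matched.

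By Lemma 7, there are subgroups $K_i$ and $K$ of $\Gamma$ with
$$A_i\leftrightarrow X+K_i,\qquad O_i\leftrightarrow A_i\ \ (i\ne0),\qquad E\leftrightarrow X+K.\tag{8}$$
Setting $Y=0$ at the two terminals shows that $X$ is a function of $(A_i)_{i\in I}$, and also of $(E,(O_i)_{i\ne0})$. Moreover, $O_i$ is a function of $E$ and $(A_l)_{l\ne i}$. Together with (8), these facts give
$$X\leftarrow\big(E,(A_l)_{l\ne i}\big)\quad\text{for every }i\in I.\tag{9}$$

*Step 2: a common alphabet.* Call a group *small* if the logarithm of its order is $O(\delta)$. Put
$$J=\bigcap_lK_l,\qquad D_i=\bigcap_{l\ne i}K_l,\qquad Q=\Gamma/K.$$
For every subgroup $K'$ we have $H(X\mid X+K')=\log|K'|$. Since the $A_i$ determine $X$, (8) shows that $J$ is small. By (8) and (9), each $D_i\cap K$ is small.

By (8), the subgroups $K_l$ and $K$ have index at most $2^{u+O(\delta)}$. Hence $\log|D_i|\ge u-O(\delta)$ and $\log|Q|\le u+O(\delta)$. The natural map $D_i\to Q$ has the small kernel $D_i\cap K$. So its cokernel is small too, and both logarithms equal $u+O(\delta)$.

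The addition map $\prod_iD_i\to\Gamma$ has kernel contained in $J^k$. Indeed, if $\sum_l d_l=0$, then $d_i=-\sum_{l\ne i}d_l\in K_i$. Comparing orders shows that its cokernel is also small. We can therefore write
$$X=\rho+\sum_i d_i,\qquad d_i\in D_i,$$
where all terms are functions of $X$ and $H(\rho)=O(\delta)$.

Put $x_i=d_i+K\in Q$. We have $X+K_i=\rho+d_i+K_i$, and both $D_i\cap K_i=J$ and $D_i\cap K$ are small. Consequently
$$A_i\leftrightarrow x_i,\qquad E\leftrightarrow\sum_ix_i,\qquad H\big((x_i)_{i\in I}\big)\ge k\log|Q|-O(\delta).\tag{10}$$

If a homomorphism $D\to D'$ has small kernel and cokernel, then so does its restriction $eD\to eD'$, for every $e$. Apply this to the maps $D_i\to Q$ and to the addition map. We obtain
$$kL_q(Q)=L_q(\Gamma)+O(\delta)=mL_q(G)+O(\delta).\tag{11}$$
Both $L_q(Q)$ and $L_q(G)$ vanish unless $q$ divides the exponent of $G$.

*Step 3: the copy of $\mathcal N$ computes a sum over $Q$.* Fix $\tau\in\mathcal T$, and put
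$$S=\sum_{\sigma\in\mathcal S}x_\sigma,\qquad V=\big(x_\tau+S,\ (x_i)_{i\notin\mathcal S\cup\{\tau\}}\big).$$
By (10), $O_\tau\leftarrow(V,T_\tau)$. Since $x_\tau\leftrightarrow O_\tau$, it follows that $S\leftarrow(V,T_\tau)$.

By (10) and (R1), $I\big(V;(x_\sigma)_{\sigma\in\mathcal S}\big)=O(\delta)$. Also $(S,T_\tau)\leftarrow(x_\sigma)_{\sigma\in\mathcal S}$. Rule (R2) now gives $S\leftarrow T_\tau$.

Thus the variables $x_\sigma$ and the symbols on the copy of $\mathcal N$ form a $(u,O(\delta))$-solution over $Q$. For every $a\in\mathcal A$, Theorem 2 and (11) give
$$u\ge f_a(Q)-O(\delta)=\frac mk f_a(G)-O(\delta).$$
Divide by $u=n\log|G|$ and let $m/n\to k$. We obtain $\langle a,\pi_G\rangle\le1$. ∎

If $\pi_G\ne\pi_{G'}$, choose $q$ with $\pi_{G'}(q)>\pi_G(q)$. A suitable rational multiple $a$ of $1+\mathbf 1_{\{q\}}$ satisfies $\langle a,\pi_G\rangle\le1<\langle a,\pi_{G'}\rangle$. Theorem 6 then gives a network with two sources and two terminals for which $C(G)>C(G')$.

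**Example 3.** The weight $\frac25(3-\mathbf 1_{\{4\}})$ gives a network with two sources and two terminals whose capacity is $k$ over $\mathbb Z_4$, and strictly less than $k$ over every finite field.

## VIII. Conclusion

The capacity of a sum-network depends on the alphabet only through $\pi_G$. Conditions (A1) and (A2) describe the possible dependences, up to a factor $1+\varepsilon$ and a polynomial change in the number of sources. No alphabet dominates an inequivalent one, and finite fields can be arbitrarily far from the best choice.

Our results do not compute the profile of an arbitrary given network. The best constant in (2) remains open, as does the largest capacity ratio possible with two sources and two terminals.

## References

[1] A. Tripathy and A. Ramamoorthy, "Capacity of sum-networks for different message alphabets," *Proc. IEEE ISIT*, 2015, arXiv:1504.05618.

[2] A. Tripathy and A. Ramamoorthy, "Sum-networks from incidence structures: construction and capacity analysis," *IEEE Trans. Inf. Theory*, 2018, arXiv:1611.01887.

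[3] A. Ramamoorthy and M. Langberg, "Communicating the sum of sources over a network," *IEEE J. Sel. Areas Commun.*, 2013.

[4] B. K. Rai and B. K. Dey, "On network coding for sum-networks," *IEEE Trans. Inf. Theory*, 2012, arXiv:0906.0695.

[5] R. Appuswamy, M. Franceschetti, N. Karamchandani and K. Zeger, "Network coding for computing: cut-set bounds," *IEEE Trans. Inf. Theory*, 2011.

[6] J. Cannons, R. Dougherty, C. Freiling and K. Zeger, "Network routing capacity," *IEEE Trans. Inf. Theory*, 2006.

[7] N. Das and B. K. Rai, "Sum-networks: dependency on characteristic of the finite field under linear network coding," arXiv:1610.08408.

[8] J. Connelly and K. Zeger, "Capacity and achievable rate regions for linear network coding over ring alphabets," *IEEE Trans. Inf. Theory*, 2019.

[9] T. Fritz, "Resource convertibility and ordered commutative monoids," *Math. Structures Comput. Sci.*, 2017.

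[10] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, 2011.

[11] S. Kamath, D. N. C. Tse and C.-C. Wang, "Two-unicast is hard," *Proc. IEEE ISIT*, 2014.

[12] W. T. Gowers, B. Green, F. Manners and T. Tao, "Marton's conjecture in abelian groups with bounded torsion," arXiv:2404.02244.

[13] S.-Y. R. Li, R. W. Yeung and N. Cai, "Linear network coding," *IEEE Trans. Inf. Theory*, 2003.

## Appendix

### A. Proof of Lemma 1

Consider codes with messages in $G^m$ and edge symbols in an arbitrary finite set $\Sigma$. After $r$ repetitions, the edge symbols fit into $G^n$ with $n=\lceil r\log|\Sigma|/\log|G|\rceil$. Hence $\kappa(G)$ is the infimum of $(\log|\Sigma|)/m$ over all such codes.

A code for $G^r$ of length $m$ is a code for $G$ of length $rm$. Conversely, $r$ repetitions of a code for $G$ form a code for $G^r$. This gives $\kappa(G^r)=r\kappa(G)$.

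For subadditivity, repeat codes for $G$ and $G'$ until their lengths agree, and run them side by side. For monotonicity, apply $\iota$ coordinatewise at the sources and $\psi$ coordinatewise at the terminals. ∎

### B. Proof of Lemma 2

For a subgroup, let $\iota$ be the inclusion, and let $\psi$ be any map that fixes the subgroup pointwise.

For the second claim, each source encodes $x\in\mathbb Z_N^i$ as the integer
$$\sum_{l=1}^i\tilde x_l(sN)^{l-1}<(sN)^i,\qquad 0\le\tilde x_l<N.$$
Adding $s$ such integers produces no carries in base $sN$. So their integer total determines the sum in $\mathbb Z_N^i$.

Each source now writes its integer with $j$ digits in base $b=\lceil M/s\rceil$, which is possible because $(sN)^i\le b^j$. It regards these digits as an element of $\mathbb Z_M^j$. A sum of $s$ digits is at most $s(b-1)<M$. Thus the sum in $\mathbb Z_M^j$ determines every digit sum as an integer, and hence determines the total. ∎

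### C. Proof of Lemma 3

Let $\mathcal V$ be the rational vector space with one basis vector for each prime power. Let $[G]\in\mathcal V$ record the multiplicities of the cyclic summands of $G$ of prime power order. For $x\in\mathcal V$, define
$$\kappa^*(x)=\inf\Big\{\frac{\kappa(G)}m:\ mx=[G]+[G_1]-[G_2],\ \ G_1\preceq G_2\Big\},$$
where $m$ is a positive integer and the groups may be trivial. The set is nonempty, because $\{0\}\preceq G_2$ for every $G_2$. By Lemma 1, $\kappa^*$ is nonnegative, subadditive and homogeneous for positive rational scalars.

We claim that $\kappa^*([G_0])=\kappa(G_0)$ for every $G_0$. The inequality $\le$ is immediate. Conversely, suppose that $m[G_0]=[G]+[G_1]-[G_2]$ with $G_1\preceq G_2$. Then
$$G_0^m\times G_2\cong G\times G_1\preceq G\times G_2.$$
Iterating gives $G_0^{mr}\times G_2\preceq G^r\times G_2$. Hence $mr\,\kappa(G_0)\le r\kappa(G)+\kappa(G_2)$. Letting $r\to\infty$ proves the claim.

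The Hahn–Banach theorem holds, with its usual proof, for real-valued functionals on a rational vector space. It gives a $\mathbb Q$-linear $f\le\kappa^*$ with $f([G_0])=\kappa(G_0)$. If $G_1\preceq G_2$, then
$$f([G_1])-f([G_2])\le\kappa^*([G_1]-[G_2])=0.$$
So $G\mapsto f([G])$ has all the required properties. ∎

### D. Proof of Lemma 4

For the terminal under consideration, let $P$ be its set of bottlenecks. Let $X_{\rm in}$ be the tuple of sources that feed them, and let $X_{\rm out}$ be the remaining sources. By (R1), $I(X_{\rm in};X_{\rm out})=O(\delta)$.

At $t_z$ we have $Z\leftarrow(M_z,X_{\rm out})$ and $S_z=Z-\sum X_{\rm out}$. Thus $S_z\leftarrow(M_z,X_{\rm out})$. Since $(S_z,M_z)\leftarrow X_{\rm in}$, rule (R2) gives $S_z\leftarrow M_z$.

At $t_{\ell,j}$, put $U=\big((M_z)_{z\in P},(X_{\ell,i})_{i\in K_j}\big)$. Then $Z\leftarrow(U,X_{\rm out})$. By (4) and the first claim, $y_j(X_\ell)\leftarrow(U,X_{\rm out})$. All of $X_\ell$ feeds $z(\ell)$, so $(y_j(X_\ell),U)\leftarrow X_{\rm in}$. Rule (R2) gives $y_j(X_\ell)\leftarrow U$. Since $P\subseteq\ell$, this proves the second claim. ∎

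### E. Proof of Lemma 5

Write $x_j=X_{\ell,j}$ and $y_j=y_j(X_\ell)$, and put $\Phi_j=(x_1,y_1,\dots,x_j,y_j)$. Since $K_j\subseteq\{1,\dots,j-1\}$, Lemma 4 gives $y_j\leftarrow(W_\ell,\Phi_{j-1})$. By the chain rule,
$$I(W_\ell;X_\ell)\ge\sum_jI(W_\ell;y_j\mid\Phi_{j-1})\ge\sum_jH(y_j\mid\Phi_{j-1})-O(\delta).$$
By (R1), we may evaluate the last sum for uniform variables. Different chains are then independent, so consider a single chain $(e,p,k)$.

Its first demand is uniform on $eQ$, and contributes $\log|eQ|$. For $j>1$, the relations $y_l=ex_l+py_{l+1}$ show that $\Phi_{j-1}$ and $(x_1,\dots,x_{j-1},py_j)$ determine each other. The demand $y_j$ is uniform on $eQ$ and independent of $x_1,\dots,x_{j-1}$. It therefore contributes
$$H(y_j\mid py_j)=\log\frac{|eQ|}{|peQ|}.$$
These contributions add up to (3). Summing over the chains gives $\beta(Q)$. ∎

### F. Proof of Lemma 7

Let $X_a$ be $X$ conditioned on $A=a$, and let $Y_b$ be $-Y$ conditioned on $B=b$. The matching condition says exactly that $\mathbb E_{a,b}\,d[X_a;Y_b]\le\delta$.

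Start with one matched function $A$. Choose $a_0$ with $\mathbb E_b\,d[X_{a_0};Y_b]\le\delta$, and then $b_0$ with $d[X_{a_0};Y_{b_0}]\le\delta$. The polynomial Freiman–Ruzsa theorem gives a subgroup $K$ with $d[X_{a_0};U_K]=O(\delta)$. By the triangle inequality, $\mathbb E_b\,d[Y_b;U_K]=O(\delta)$.

Now let $A$ be any function that is $\delta$-matched with $B$. The triangle inequality gives $\mathbb E_a\,d[X_a;U_K]=O(\delta)$. Put $\bar X=X+K$. Using $H(X\mid A)=\log|\Gamma|-H(A)$ and $\log|K|=\log|\Gamma|-H(\bar X)$, we find
$$\begin{aligned}\mathbb E_a\,d[X_a;U_K]&=H(\bar X\mid A)+\tfrac12\log|K|-\tfrac12H(X\mid A)\\&=\tfrac12H(\bar X\mid A)+\tfrac12H(A\mid\bar X).\end{aligned}$$
Both conditional entropies are therefore $O(\delta)$. ∎
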